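# On the ordering of gonihedric loops coupled to gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional gonihedric spin model on dynamical planar quadrangulations. Earlier arguments indicated that it has no phase transition. We prove that it has a magnetic transition for every value $0<\kappa\le\infty$ of the self-avoidance parameter, and we bound the transition temperature from both sides. For $\kappa=\infty$ we obtain an exact expression for the spontaneous magnetization and prove that it vanishes continuously.

## 1 Introduction

The gonihedric string [2] is a model of random surfaces whose action charges for bending but not for area. Its lattice version is a spin system whose domain walls have no bare tension [3]. A parameter $\kappa$ sets the cost of self-intersections. On the cubic lattice, a transition was established by Pietig and Wegner [4].

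In two dimensions the walls are loops, and simulations on the square lattice show no critical behavior [5]. Espriu and Prats [1] sought an explanation in two ways. They gave a heuristic height model argument on the regular lattice. They also coupled the $\kappa=\infty$ model to gravity through a two-matrix integral and studied an approximate renormalization group flow. They concluded that $c_{matter}=0$ for all parameters and that there is no continuous transition.

Several neighboring models have been solved. The magnetization of the nearest-neighbor Ising model on random lattices was found by Boulatov and Kazakov [6], and rigorously by Tokka [7]. The $ABAB$ matrix models [8] lack the vertex that lets a loop turn. The closest work is that of Borot, Bouttier and Guitter [9,10], who decomposed $O(n)$ configurations along their loops. In zero field the $\kappa=\infty$ model is a section of their $n=1$ model on quadrangulations. They solved the cases in which loops never turn or always turn, and the first solution was made rigorous by Budd and Chen [11]. These solutions do not cover gonihedric loops at positive temperature, nor loops that cross.

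In this work we show that the conclusion of [1] fails on a dynamical lattice. A straight piece of loop costs no energy, but it uses up area, and this generates a tension strong enough to order the spins. We use the nested loop decomposition of [9], extended to crossings and to a magnetic field. We replace its exact solution by comparison inequalities.

In section 2 we define the model and state the results. In section 3 we relate it to bipartite maps. Section 4 treats low and high temperatures for general $\kappa$. Section 5 treats all temperatures at $\kappa=\infty$.

## 2 The gonihedric loop model on a random lattice

We place spins $\sigma=\pm1$ on the vertices of a rooted planar quadrangulation with $n$ faces and $n+2$ vertices. The number of such lattices is [12]

$$N_n=\frac{2\cdot3^n\,b_n}{(n+1)(n+2)},\qquad b_n=\binom{2n}{n}.$$

Loops cross the edges that join opposite spins. The energy is $n_2+4\kappa n_4$, where $n_2$ counts bends and $n_4$ counts crossings. A face therefore has the following weight $W$, according to the spins around it.

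| spins, up to rotation and flip | loop | $W$ |
|---|---|---|
| $++++$ | none | $1$ |
| $++--$ | straight | $1$ |
| $+++-$ | bend | $w=e^{-1/T}$ |
| $+-+-$ | crossing | $u=e^{-4\kappa/T}$ |

These configurations are dual to the planar diagrams of the action

$$N\,{\rm Tr}\Big[\tfrac12(A^2+B^2)-g\big(\tfrac14A^4+\tfrac12ABAB+wA^2B^2+\tfrac u4B^4\big)\Big].$$

For $u=0$ this is the matrix model of [1], with the signs chosen to make all weights positive. We shall work directly with the lattices.

In a magnetic field $h$ we define

$$Z_n(h)=\sum_{\rm lattices}\ \sum_{\sigma}e^{h\sum_v\sigma_v}\prod_{\rm faces}W,\qquad f(T,h)=\limsup_{n\to\infty}\frac1n\ln Z_n(h).$$

The function $f$ is even and convex in $h$. The spontaneous magnetization is

$$m(T)=\inf_{h>0}\frac{f(T,h)-f(T,0)}{h}=\partial_hf(T,0^+).\tag{1}$$

We prove three statements.

**(A)** If $0<\kappa\le\infty$ and $T\le\min(1/3,\,4\kappa/5)$, then $m(T)\ge1/2$.

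**(B)** If $0\le\kappa<\infty$ and $T\ge250\max(1,4\kappa)$, then $f(T,h)-f(T,0)=O(h^2)$. In particular $m(T)=0$.

**(C)** If $\kappa=\infty$, then $m$ is continuous on $0<T<\infty$. It is positive for $T<1/\ln4$ and zero for $T\ge10$. Wherever it is positive it is given by Eq. (16).

Thus $T_c=\inf\{T:m(T)=0\}$ is positive and finite for every $0<\kappa\le\infty$.

## 3 Relation to bipartite maps

### 3.1 Disc amplitudes

Give weight $t_\sigma$ to each vertex of spin $\sigma$, and let $Z(t_+,t_-)$ be the sum over lattices of all sizes. We call $(t_+,t_-)$ *admissible* when this sum is finite. The series $Z(te^h,te^{-h})=\sum_n t^{n+2}Z_n(h)$ has radius of convergence

$$t_c(h)=e^{-f(T,h)}.$$

We write $t_c=t_c(0)$. Since $Z_n(0)\le2^{n+2}N_n$, we have $t_c\ge1/24$.

Let $F_l^\sigma$ be the corresponding sum over quadrangulations with a rooted boundary of length $2l$, all of whose spins equal $\sigma$. The boundary need not be simple, and $F_0^\sigma=t_\sigma$.

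A point is admissible exactly when all the $F_l^\pm$ are finite. In one direction, a disc can be closed by adding a vertex of spin $\sigma$ joined to every second boundary corner, so $t_\sigma F_l^\sigma\le Z$. In the other, open the root edge of a closed lattice into a face of degree two. Insert there a pendant edge whose ends have equal spins, and open this new edge into a boundary. This gives $w\min(t_+,t_-)\,Z\le F_1^++F_1^-$.

### 3.2 The gasket

The *gasket* of a disc is the set of edges that join equal spins and are connected to the boundary through such edges. It is a bipartite planar map. Each of its inner faces is either an empty square or a hole containing loops. Let $H_k^\sigma$ be the total weight of the contents of a rooted hole of degree $2k$. The gasket then has face weights $q_k=\delta_{k,2}+H_k^\sigma$.

We use the following enumeration result ([13], see also section 3.1 of [9]). For bipartite maps with vertex weight $t$ and face weights $q_k\ge0$, the disc amplitude is

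$$F_l=b_l\int_0^tR(t')^l\,dt'.\tag{2}$$

Here $R(t)$ is the power series that solves $R=t+\frac12\sum_kb_kq_kR^k$, and the $q_k$ are held fixed in the integral. The value of $R$ is the smallest positive solution of this equation, or $\infty$ if there is none.

In our case $R=R_\sigma$ is the first zero of the convex function

$$G_\sigma(r)=t_\sigma-r+3r^2+\frac12\sum_{k\ge1}b_kH_k^\sigma r^k.\tag{3}$$

The slope at the first zero cannot be positive, and $G_\sigma'\ge-1+6r$. Hence, whenever the zero exists,

$$R_\sigma\le\frac16,\qquad t_\sigma\le\frac1{12},\qquad F_l^\sigma\le t_\sigma e_l,\qquad\text{where }e_l=b_l6^{-l}.\tag{4}$$

By these bounds and monotone convergence, the $F_l^\sigma$ are finite if and only if $G_\sigma$ has a positive zero. For the same reason $(t_c,t_c)$ is admissible.

For a function $v$ on $[0,\rho]$ we define

$$\mu_0[v]=v(0),\qquad\mu_l[v]=b_l\int_0^\rho l\,r^{l-1}v(r)\,dr\quad(l\ge1).$$

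Substituting $t'=t-G(r)$ in (2) and integrating by parts gives $F_l=\mu_l[G]$ with $\rho=R$. Since $G(R)=0$,

$$\frac{\partial F_l}{\partial t}\Big|_q=b_lR^l,\qquad\frac{\partial F_l}{\partial q_k}=\frac{b_kb_l}2\,\frac l{l+k}\,R^{k+l}.\tag{5}$$

These are identities between series with nonnegative coefficients, so they remain valid at $t_c$.

### 3.3 Loop networks

We call a connected component of the union of the loops a *network*. The squares along the border of a hole are separated from each other by edges that loops cross, so they all belong to one network. Cutting along the uncrossed sides of the squares of this network leaves one disc in each of its inner faces. Each disc has a boundary of constant spin, and the discs can be chosen independently.

We attach a variable to each face of the network, counting the uncrossed sides that border it. Along a piece of loop between faces with variables $x$ and $y$, one square has weight

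$$a(x,y)=xy+w(x^2+y^2).$$

A chain of such squares has weight $P=1/(1-a)$. Let $x$ belong to the outer face. There are two kinds of network.

* A network without crossings is a ring. Rooted on an outer side, it has weight $x\partial_x[-\ln(1-a)]$, as in [9,10].
* A network with $j\ge1$ crossings is one of the $N_j$ rooted tetravalent maps with $j$ vertices. It has $2j$ edges and $j+1$ inner faces. Each vertex has weight $u$ and each edge has weight $P$, except the root edge, which has weight $x\partial_xP$.

To obtain $H_k^\sigma$ we take the coefficient of $x^{2k}$. For each inner face we replace $y^{2l}$ by $F_l^\pm$, with the appropriate spin, and odd powers of $y$ by zero.

A superscript $(d)$ will denote the restriction to at most $d$ nested networks. Thus $H^{(0)}=0$, the weights $H^{(d+1)}$ are built from $F^{(d)}$, and $F^{(d)}$ increases to $F$. Eqs. (2)–(5) hold at each depth.

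## 4 Low and high temperatures

### 4.1 The ordered phase

Under the hypothesis of (A) we have $w\le1/20$ and $u\le1/100$. We first work at $t_+=t_-=t$ and measure the number of vertices hidden in the holes by

$$\Lambda_d=\frac12\sum_ke_k\,\partial_tH_k^{(d)}.$$

Suppose that $F^{(d)}$ is finite. Eqs. (4) and (5) give

$$F_l^{(d)}\le te_l,\qquad\partial_tF_l^{(d)}\le(1+\Lambda_d)\,e_l.$$

The numbers $e_l$ are the even moments of the arcsine law on $[-\sqrt{2/3},\sqrt{2/3}]$. We denote by $\langle\cdot\rangle$ the average over independent variables with this law. On its support, both $|a|$ and $|x\partial_xa|$ are at most $\alpha=\frac23(1+2w)\le\frac{11}{15}$.

The derivative $\partial_t$ acts on one inner face of a network, and each of the other inner faces contributes a factor $t\le1/12$. Section 3.3 therefore gives

$$\Lambda_{d+1}\le(\epsilon_0+\epsilon_1)(1+\Lambda_d),\tag{6}$$

$$\epsilon_0=\frac12\Big\langle\frac a{1-a}\Big\rangle,\qquad\epsilon_1=\frac12\sum_{j\ge1}(j+1)N_j\Big(\frac u{12}\Big)^j\frac{\alpha}{(1-\alpha)^{2j+1}}.$$

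In $\epsilon_0$ we have used the symmetry $x\leftrightarrow y$ to replace $x\partial_xa$ by $a$.

To bound $\epsilon_0$, put $v=w(x^2+y^2)\le1/15$ and average over the sign of $y$. Using $\langle x^2\rangle=1/3$ and $x^2y^2\le4/9$,

$$2\epsilon_0=\Big\langle\frac v{1-v}\Big\rangle+\Big\langle\frac{x^2y^2}{(1-v)[(1-v)^2-x^2y^2]}\Big\rangle\le\frac1{28}+\frac{375}{1344}<0.32.$$

To bound $\epsilon_1$, note that $\frac12(j+1)N_j12^{-j}=b_j4^{-j}/(j+2)\le1/6$ and that $u/(1-\alpha)^2\le9/64$. Then

$$\epsilon_1\le\frac{11}4\cdot\frac16\cdot\frac9{55}=0.075.$$

So $\epsilon_0+\epsilon_1<1/4$, and by (6) the bound $\Lambda_d\le1/3$ implies $\Lambda_{d+1}\le1/3$.

Now let $h>0$ and suppose that $(t_+,t_-)=(te^{h/2},te^{-3h/2})$ is admissible. We show by induction on $d$ that $F^{(d)}(t,t)$ is finite.

At step $d$ we know that $\Lambda_d\le1/3$, starting from $\Lambda_0=0$. In passing from $(t,t)$ to $(t_+,t_-)$, the weight of a term with $V$ vertices is multiplied by at least $e^{-3hV/2}\ge1-3hV/2$. Hence

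$$H_k^{(d)}(t,t)\le H_k^+(t_+,t_-)+\tfrac32ht\,\partial_tH_k^{(d)}(t,t).$$

We insert this in (3) at the zero $R_+\le1/6$ of $G_+$ and find

$$G^{(d)}(R_+)\le t-t_++\tfrac32ht\Lambda_d\le t\,(1+h/2-e^{h/2})\le0.$$

Thus $G^{(d)}$ has a zero and $F^{(d)}$ is finite. Moreover $\Lambda_{d+1}\le1/3$, which completes the induction.

The bound (4) is uniform in $d$, so $(t,t)$ is admissible. This means that $t_c\ge e^{h/2}t_c(h)$, or

$$f(T,h)\ge f(T,0)+h/2.$$

This proves (A).

### 4.2 The disordered phase

Let $\omega=\min(w,u)$ and $p=1-\omega$. The hypothesis of (B) gives $p\le1/250$. As in the random cluster expansion [14], we write $W=\omega+(W-\omega)$. We call a face *active* when it takes the second term, which lies in $[0,p]$.

The active faces connect the vertices into blocks $\mathcal B$. In zero field, each block can be flipped without changing the weight. Averaging over these flips, we can bound the field factor by

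$$\prod_{\mathcal B}\big(1+\eta(|\mathcal B|)\big),\qquad\eta(k)=\cosh(hk)-1.$$

We expand this product as a sum over sets of marked blocks. Vertex degrees are unbounded, so we cannot count the blocks on a fixed lattice. We change the lattice instead.

Consider a marked block with $j\ge1$ active faces. Join the center of each of these faces to its four corners, and choose a spanning tree of the resulting graph by a fixed rule. The tree has $|\mathcal B|+j-1\le4j$ links, so $|\mathcal B|\le3j+1$.

Split each vertex at the corners used by the tree, keeping its spin on all the copies. Because we cut along a tree, the $j$ faces merge into a single face of degree $4j$, and no other face changes. The cut can be undone once we know how the $4j$ sides were grouped into squares. This grouping is a noncrossing partition into sets of four, and the number of those is

$$\frac1{3j+1}\binom{4j}j\le\Big(\frac{256}{27}\Big)^j.$$

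Next put a marked vertex of spin $+$ inside the large face. Join it to the $2j$ corners at even distance from the root vertex. This creates $2j$ squares, each of weight at least $\omega$. In total the lattice gains $j$ vertices. A marked block without active faces is a single vertex, and we record it by a mark of a second kind.

The new configuration, its marks and the partitions determine the old configuration and the marked blocks. The number $j$ is half the degree of the marked vertex. Summing over the active or inactive state of each remaining face gives at most $W$. Since each vertex of the new lattice carries at most one mark,

$$Z(te^h,te^{-h})\le Z\big(t(1+\delta),\,t(1+\delta)\big),\tag{7}$$

$$\delta=\eta(1)+\sup_{j\ge1}\ \eta(3j+1)\Big(\frac{256\,p}{27\,\omega^2t}\Big)^j.$$

For $t\ge1/25$ the last bracket is less than $0.96$. Also $\eta(k)\le\frac12h^2k^2e^{|h|k}$. So $\delta\le Ch^2$ for $|h|\le1/100$, with an absolute constant $C$.

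Because $t_c\ge1/24$, for small $h$ we may take $t$ just below $t_c/(1+Ch^2)$ in (7). We obtain $t_c(h)\ge t_c/(1+Ch^2)$, which proves (B).

## 5 The self-avoiding limit

We now set $u=0$ and allow any $0<w\le1$.

### 5.1 Ring operators

All networks are now rings, so $H_k^\sigma=\sum_lA_{kl}F_l^{-\sigma}$ with coefficients $A_{kl}\ge0$. Let $\xi(y)$ be the positive root $x$ of $a(x,y)=1$. The other root is $-\xi(-y)$, and factorizing $1-a$ gives [9]

$$A_k(y):=\sum_{l\ge0}A_{kl}\,y^{2l}=\xi(y)^{-2k}+\xi(-y)^{-2k}.$$

We define

$$R_*=\frac1{4(1+2w)},\qquad\gamma_*=2\sqrt{R_*},$$

so that $a(\gamma_*,\gamma_*)=1$.

All our estimates come from comparison with one ellipse. For $|y|\le1$, let $X(y)$ be the positive root of $X^2+Xy+y^2=3$. This function is concave and decreases from $X(-1)=2$ to $X(1)=1$. On the ellipse $Xy\le1$, so

$$a(\gamma_*X,\gamma_*y)=\frac{3w+(1-w)Xy}{1+2w}\le1.$$

Hence $\xi(\gamma_*y)\ge\gamma_*X(y)$. Since the $A_{kl}$ are nonnegative, for every $\gamma\le\gamma_*$ we have

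$$\gamma^{2k}A_k(\gamma y)\le X(y)^{-2k}+X(-y)^{-2k}.\tag{8}$$

We introduce two positive operators acting on functions on $[0,\rho]$:

$$(L_\rho v)(r)=\frac12\sum_{k\ge1,\,l\ge0}b_kr^kA_{kl}\,\mu_l[v],$$

$$(K_\rho v)(r)=\int_0^\rho K(r,r')v(r')\,dr',\qquad K(r,r')=\frac12\sum_{k\ge1,\,l\ge0}k\,b_kr^{k-1}A_{kl}\,b_lr'^{\,l}.$$

If $\rho<R_*$, then by (8) both operators send bounded functions to functions analytic in a neighborhood of $[0,R_*]$. Integration by parts relates them:

$$(L_\rho v)'=K(\cdot,\rho)\,v(\rho)-K_\rho v'.\tag{9}$$

Eq. (3) becomes

$$G_\sigma=t_\sigma-r+3r^2+L_{R_{-\sigma}}G_{-\sigma}.\tag{10}$$

A linear form of the fixed point condition was already used in [9], in zero field.

For $\rho<R_*$, both operators have spectral radius less than one. To see this we apply them to

$$\psi(r)=(1-r/R_*)^{-1/2}=\sum_kb_k\,(r/\gamma_*^2)^k.$$

On $[0,R_*]$, Beta integrals give

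$$\mu_l[\psi]=\gamma_*^{2l},\qquad b_l\int_0^{R_*}r^l\psi\,dr=\frac{\gamma_*^2}2\int_0^1(\gamma_*y)^{2l}dy.$$

The first identity, with (8) at $y=1$, shows that each coefficient of $L_\rho\psi$ is at most $\frac12(1+4^{-k})\le\frac58$ times that of $\psi$.

For the second we use $kb_k/2=(2k-1)b_{k-1}$ and the bound $X(y)\ge(3-y)/2$, which follows from concavity. The ratio of the coefficients of $r^{k-1}$ in $K_\rho\psi$ and in $\psi$ is then at most

$$\frac{2k-1}2\int_{-1}^1X^{-2k}dy\le(2k-1)\int_1^2s^{-2k}ds<1.$$

So $L_\rho\psi<\psi$ and $K_\rho\psi<\psi$ on the compact interval $[0,\rho]$, which proves the claim.

We may therefore define

$$S_\rho=\sum_{j\ge0}L_\rho^j1,\qquad D_\rho=\sum_{j\ge0}(-1)^jL_\rho^j1.\tag{11}$$

They satisfy $S_\rho=1+L_\rho S_\rho$ and $D_\rho=1-L_\rho D_\rho$, and these equations extend them to $[0,R_*]$. By (9),

$$D_\rho'=-D_\rho(\rho)\sum_{j\ge0}K_\rho^jK(\cdot,\rho).$$

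The sum is nonnegative and $D_\rho(0)=1$. Integrating from $0$ to $\rho$ shows that $D_\rho(\rho)>0$, and so

$$0<D_\rho\le1\quad\text{on }[0,\rho].\tag{12}$$

We shall also need

$$\Pi(\rho):=(L_\rho1)(\rho)=\frac12\Big\langle\frac a{1-a}\Big\rangle_\rho\ \longrightarrow\ \infty\quad\text{as }\rho\uparrow R_*,\tag{13}$$

where the average is over arcsine variables $x=2\sqrt\rho\cos\theta$ and $y=2\sqrt\rho\cos\theta'$. The divergence holds because, at $\rho=R_*$, the function $1-a$ vanishes quadratically at $\theta=\theta'=0$.

Finally we need an admissibility criterion. Suppose that $\tilde G_\pm\ge0$ are bounded on $[0,\rho]$, vanish at $\rho$, and satisfy

$$\tilde G_\sigma\ge t_\sigma-r+3r^2+L_\rho\tilde G_{-\sigma}\quad\text{on }[0,\rho].\tag{14}$$

Then $(t_+,t_-)$ is admissible. Indeed, $G_\sigma^{(0)}\le\tilde G_\sigma$. If $G_\sigma^{(d)}\le\tilde G_\sigma$ for both spins, then $G_\sigma^{(d)}$ has a zero in $[0,\rho]$ and $F_l^{\sigma,(d)}\le\mu_l[\tilde G_\sigma]$. By (14) this gives $G_\sigma^{(d+1)}\le\tilde G_\sigma$, and the bound passes to the limit.

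### 5.2 The critical point

From now on $G$ denotes the function (3) at $t_+=t_-=t_c$, and $R_c$ its first zero. We have $R_c\le R_*$. Otherwise $G$ would be bounded below by a positive constant on $[0,R_*]$, and (10) and (13) would make $G(R_*)$ infinite.

If $R_c<R_*$, then $R_c$ is a double zero of $G$. Suppose instead that $G'(R_c)<0$. Choose $\rho\in(R_c,R_*)$ such that $G<0$ on $(R_c,\rho]$, and put

$$\tilde G_\pm=\max(G+\delta S_\rho,\,0).$$

For small $\delta>0$ this function vanishes at $\rho$. It is at most $G\,1_{[0,R_c]}+\delta S_\rho$, so it satisfies (14) with $t_\pm=t_c+\delta$. This contradicts the definition of $t_c$.

We next show that the set

$$\mathcal O=\{w:R_c<R_*\}$$

is open and that $R_c$ is continuous on it. For $\rho<R_*$, let $\varphi_\rho$ be the unique solution of

$$\varphi_\rho=1-6r-K_\rho\varphi_\rho,\tag{15}$$

and put $\Phi(w,\rho)=\varphi_\rho(\rho)$. This function is smooth in both variables, and $\Phi(w,0)=1$.

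As $t$ runs over $(0,t_c)$, the first zero of (3) at $(t,t)$ runs over $(0,R_c)$. This zero is simple, because the function is convex and is negative at $R_c$. By (9) and (10), minus its derivative solves (15). Hence $\Phi>0$ on $[0,R_c)$. It follows that $R_c$ is the first zero of $\Phi$ below $R_*$, and that $R_c=R_*$ when there is no such zero.

Differentiating (15) gives $\partial_\rho\varphi_\rho=-\Phi\,(1+K_\rho)^{-1}K(\cdot,\rho)$, which vanishes at a zero of $\Phi$. So for $w\in\mathcal O$,

$$\partial_\rho\Phi(w,R_c)=-G''(R_c)\le-6.$$

The first zero of $\Phi$ is simple, and both claims follow from the implicit function theorem.

### 5.3 The magnetization

We now prove that

$$m=\frac{D_{R_c}(R_c)}{S_{R_c}(R_c)}>0\quad\text{if }R_c<R_*,\qquad m=0\quad\text{if }R_c=R_*.\tag{16}$$

*Upper bound.* Take $\rho<R_c$ and put

$$m'=\sup_{[\rho,R_c]}\frac{|D_\rho|}{S_\rho},\qquad v_\sigma=\sigma D_\rho-m'S_\rho.$$

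Then $v_\sigma=\sigma-m'+L_\rho v_{-\sigma}$, and $v_\sigma\le0$ on $[\rho,R_c]$. Consider on $[0,R_c]$ the functions

$$\tilde G_\sigma=G+\delta\,v_\sigma1_{[0,\rho)}.$$

They vanish at $R_c$, and they are nonnegative for small $\delta>0$ because $G\ge G(\rho)>0$ on $[0,\rho]$. With $t_\sigma=t_c+\delta(\sigma-m')$, the right side of (14) equals $G+\delta v_\sigma$, which is at most $\tilde G_\sigma$. So this point is admissible.

It has $h=\delta/t_c+O(\delta^2)$ and $\sqrt{t_+t_-}=t_c(1-m'h)+O(h^2)$. Therefore $m\le m'$. If $R_c<R_*$, letting $\rho\uparrow R_c$ gives the upper bound in (16).

If $R_c=R_*$, fix $r_0<\rho$. The function $S_\rho$ is increasing and $S_\rho(r_0)\ge\Pi(r_0)$, so

$$1\le S_\rho/\Pi(r_0)+1_{[0,r_0]}\quad\text{on }[0,\rho].$$

By (12) we have $|D_\rho|\le1+L_\rho1$ on $[0,R_*]$. Applying $L_\rho$ to the previous inequality, we find

$$m'\le\frac1{\Pi(r_0)}+\frac{1+(L_{r_0}1)(R_*)}{\Pi(\rho)}.$$

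We let first $\rho$ and then $r_0$ tend to $R_*$. By (13), $m=0$.

*Lower bound.* Let $R_c<R_*$, and drop the subscript $R_c$ on $S$, $D$ and $L$. Eq. (5) says that a derivative of $F_l^\sigma$ is $\mu_l$ applied to the same derivative of $G_\sigma$. Iterating (10) at $(t_c,t_c)$, we get

$$\frac{\partial G_+}{\partial t_+}=\sum_{j\ \rm even}L^j1,\qquad\frac{\partial G_+}{\partial t_-}=\sum_{j\ \rm odd}L^j1.$$

Take $m'<D(R_c)/S(R_c)$ and $t_\pm=t_ce^{(\pm1-m')h}$. We apply $e^y\ge1+y$ to every monomial in $t_\pm$. This shows that $G_+-\hat G$ is a series in $r$ with nonnegative coefficients, where

$$\hat G=G+t_ch\,(D-m'S).$$

Fix $\rho_1\in(R_c,R_*)$. The double zero and $G''\ge6$ give $G\ge3(r-R_c)^2$, while $D-m'S$ is positive near $R_c$. So for small $h>0$ we have $\hat G>0$ on $[0,\rho_1]$ and $\hat G'(\rho_1)>0$.

The convex function $G_+$ then has no zero, and the point is not admissible. Hence $t_c(h)\le t_ce^{-m'h}$ and $m\ge m'$. This proves (16).

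*Continuity.* By section 5.2 and (16), $m$ is continuous on the open set $\mathcal O$ and zero outside it. Since $f$ is continuous in $T$, Eq. (1) makes $m$ upper semicontinuous. As $m\ge0$, it is also continuous at each of its zeros. So $m$ is continuous at every temperature.

### 5.4 Location of the transition

If $w<1/4$, then $R_c\le1/6<R_*$ by (4). Thus $m>0$ for $T<1/\ln4$. It remains to exclude $R_c<R_*$ at high temperature.

Suppose that $R:=R_c<R_*$, and let $\varphi=-G'$. Then $\varphi\ge0$ on $[0,R]$ and $\varphi(R)=0$. We write

$$K_R\varphi=\sum_{k\ge1}c_k[\varphi]\,(r/R)^{k-1},$$

where each $c_k$ is a positive linear functional. Eq. (15) at $R$, and its difference between $r$ and $R$, read

$$1=6R+\sum_{k\ge1}c_k[\varphi],\qquad\varphi(r)=6(R-r)+\sum_{k\ge2}c_k[\varphi]\big(1-(r/R)^{k-1}\big).\tag{17}$$

We compare $\varphi$ with

$$\chi(r)=\sqrt{1-r/R}=\sum_{k\ge2}d_k\big(1-(r/R)^{k-1}\big),\qquad d_k=\frac{b_{k-1}4^{1-k}}{2k-3}.$$

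With $\gamma=2\sqrt R$, a Beta integral gives

$$b_l\int_0^Rr^l\chi\,dr=R\int_0^1(1-y^2)(\gamma y)^{2l}dy.$$

On the ellipse $X^3-3X=y^3-3y$, so $(1-y^2)\,dy=-(X^2-1)\,dX$. Eq. (8) therefore yields

$$c_k[\chi]\le(2k-1)\,b_{k-1}4^{-k}\int_1^2(X^2-1)X^{-2k}dX.\tag{18}$$

For $k\ge2$ we may extend the integral to infinity, where it equals $2/[(2k-1)(2k-3)]$. This gives $c_k[\chi]\le d_k/2$.

The number $M=\sup\varphi/\chi$ is finite, because $\varphi$ is smooth and vanishes at $R$. The second equation in (17) gives $M\le6R+M/2$, so $M\le12R$.

We now sum (18) over all $k$, using $\sum_{k\ge1}(2k-1)b_{k-1}(z/4)^{k-1}=(1-z)^{-3/2}$:

$$\sum_{k\ge1}c_k[\chi]\le\frac14\int_1^2\frac{X\,dX}{\sqrt{X^2-1}}=\frac{\sqrt3}4.$$

The first equation in (17) then requires

$$1\le(6+3\sqrt3)\,R<\frac{6+3\sqrt3}{4(1+2w)},$$

that is, $w<(2+3\sqrt3)/8<0.9$. For $T\ge10$ we have $w>0.9$, so $R_c=R_*$ and $m=0$. This completes the proof of (C).

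## 6 Conclusions

We have shown that the gonihedric spin model coupled to gravity has a magnetic transition for every $0<\kappa\le\infty$. At low temperature the order comes from the bound $4R\le2/3$. This bound suppresses a straight loop by a fixed factor per square, although the loop has no energy.

For $\kappa=\infty$, the case studied in [1], the magnetization is given by (16) and vanishes continuously at a temperature between $1/\ln4$ and $10$. The model therefore does have a continuous transition. The flow in [1] was examined near zero coupling, whereas large lattices are reached only at $g=t_c\ge1/24$.

Several questions remain open. We have not determined the order of the transition at finite $\kappa$, proved that it is unique, or computed its exponents. By analogy with the dilute $n=1$ point of [9] we expect $c_{matter}=1/2$, but we have not proved it. Our arguments also rely on the fluctuations of the lattice. They say nothing about the regular square lattice, and they do not conflict with the simulations of [5].
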